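# Bianchi permutability by linear interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bianchi permutability for the Darboux transformation of polarized curves is deduced from the fact that a quadratic polynomial is determined by two zeros and its leading coefficient. The gauge relation between the connections of a Darboux pair follows as a corollary. This gives a short, self-contained proof that the Darboux, Christoffel and Calapso transformations extend to semi-discrete isothermic surfaces, and that flat connections characterize these surfaces.

**MSC 2010.** *53A30*, 53C42, 37K25, 37K35

**Keywords.** polarized curve; semi-discrete isothermic surface; Darboux transformation; Bianchi permutability; Riccati equation.

## 1. Introduction

A transformation of curves can be applied to a surface made of curves only if the transformed curves fit together again. For semi-discrete isothermic surfaces, whose adjacent curves are Darboux transforms of each other, this is a question of permutability.

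Burstall, Hertrich-Jeromin, Müller and Rossman answer this question in [7]. They prove Bianchi's permutability theorem, cf [2], for polarized curves [7, Thm 2.8]. They then arrive at their main result: the Darboux, Christoffel and Calapso transformations extend to cycle-free semi-discrete isothermic surfaces [7, Thm 3.7], and are described by flat connections that characterize such surfaces [7, Thms 3.8, 3.9]. For later applications of permutability see [8] and [11].

The proof in [7] follows the gauge theoretic method of [6], see also [5]. A Darboux pair splits Minkowski space into three subbundles, and the derivative and both connection forms are decomposed accordingly to compute a gauge relation. This relation produces two candidates for the fourth curve, which a cross ratio identity shows to agree. For surfaces there are also proofs by Moutard transformations, cf [3].

Closest to the present text is the Riccati approach of Hertrich-Jeromin and Pedit [9], where the cross ratio equation is solved for the fourth surface and the Riccati equations are then a matter of direct verification. For arbitrary codimension see [4] and [12]. The formula for the fourth point and the Riccati equation for the inverse secant, both used below, come from that theory.

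The contribution of this note is an observation that replaces both the gauge computation and the direct verification. After inversion in the moving point of the original curve, the spectral parameter occurs only in the constant term of the Riccati equation. If two solutions are interpolated linearly in this parameter, the error in the equation is therefore a quadratic polynomial with known zeros. Its value at $0$ gives the permutability theorem, for both new edges at once and without lifts or connections. The gauge relation then becomes a consequence of permutability, so the decomposition of [7, Lemma 2.7] is not needed at any stage.

Section 2 contains these two arguments and, as a supplement, the Bianchi cube [7, Thm 2.9], proved by the "three-leg" argument of [1]. Section 3 passes to surfaces. The linearization in Lemma 2.4 and the two short steps of Lemma 3.2 follow [7] and are proved in full. No result of [7] is assumed, and only basic Möbius geometry is used, as in [10]. The application to constant mean curvature in [7] is not discussed.

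## 2. Permutability for polarized curves

We regard $\mathbb R^n$ as a subspace of its Clifford algebra, with $a^2=-(a,a)$. For vectors $a,b$ we have $aba=(a,a)\,b-2(a,b)\,a$ and, if they are non-zero,

$$
(a^{-1})'=-a^{-1}a'a^{-1},\qquad
a^{-1}-b^{-1}=a^{-1}(b-a)\,b^{-1}=b^{-1}(b-a)\,a^{-1}. \tag{2.1}
$$

All curves are defined on an interval $I$ with a fixed polarization $ds^2/m$, where $m:I\to\mathbb R^\times$.

**Def 2.1.** *Let $x:I\to\mathbb R^n$ be immersed. A* Christoffel dual *of $x$ is a curve $x^\ast$ with $(x^\ast)'=(mx')^{-1}$. A* $\mu$-Darboux transform *of $x$, for $\mu\in\mathbb R$, is a solution $y$ of*

$$
y'=\mu\,(y-x)(x^\ast)'(y-x). \tag{2.2}
$$

*If $\mu\neq0$ and $y(s)\neq x(s)$ for all $s$, then $(x,y)$ is a* Darboux pair *with parameter $\mu$.*

For a pair, (2.2) is the condition $x'(y-x)^{-1}y'(y-x)^{-1}=\mu/m$ of [7, Def 2.4]. A general solution may meet $x$. There $y'=0\neq x'$, so these singular points are isolated.

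The inverse secant $u:=(y-x)^{-1}$ of a Darboux pair satisfies

$$
u'=u\,x'u-\mu\,(x^\ast)'
\qquad\text{and}\qquad
(my')^{-1}=\tfrac1\mu\,u\,x'u. \tag{2.3}
$$

The first equation is $u'=-u(y'-x')u$, and the second is obtained by inverting (2.2). The second also shows that $(y,x)$ is a Darboux pair with the same parameter.

Equation (2.2) is invariant under similarities. By (2.1), the inversion $z\mapsto z^{-1}$ multiplies both of its sides by $-y^{-1}$ on the left and by $y^{-1}$ on the right. Hence Darboux transforms are defined for curves in the conformal sphere $S^n$, and (2.2) may be checked locally in any stereographic projection.

Two stereographic projections from the same point $p$ differ by a similarity, so $A_p:=S^n\setminus\{p\}$ is an affine space. For $p\in\mathbb R^n$, the map $z\mapsto(z-p)^{-1}$ is an affine coordinate on $A_p$. The circles through $p$ are the lines of $A_p$, and the cross ratio of four concircular points is given by

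$$
cr(p,a,b,c)=\rho\quad\Leftrightarrow\quad c-b=\rho\,(a-b)\ \text{ in }A_p. \tag{2.4}
$$

**Thm 2.2.** *Let $(x,x_0)$ and $(x,x_1)$ be Darboux pairs in $S^n$ with parameters $\mu_0\neq\mu_1$. Then*

$$
x_{01}:=\frac{\mu_1x_0-\mu_0x_1}{\mu_1-\mu_0}\quad\text{in }A_x \tag{2.5}
$$

*is a $\mu_1$-Darboux transform of $x_0$ and a $\mu_0$-Darboux transform of $x_1$. Wherever $x_0\neq x_1$, the four points are distinct and $cr(x,x_0,x_{01},x_1)=\mu_1/\mu_0$.*

The last assertion is immediate from (2.4) and (2.5). The first is local, so we may take all four curves in $\mathbb R^n$. Let $u(t)=w+tv$ be the affine function of $t\in\mathbb R$ with

$$
u(\mu_i)=u_i:=(x_i-x)^{-1},\qquad i=0,1.
$$

Then (2.5) says that $w=(x_{01}-x)^{-1}$. We claim that

$$
u(t)'-u(t)\,x'u(t)+t\,(x^\ast)'=-(t-\mu_0)(t-\mu_1)\,v\,x'v.
$$

Indeed, the left side is a polynomial in $t$ of degree at most two, its $t^2$-coefficient is $-vx'v$, and it vanishes at $\mu_0$ and $\mu_1$ by (2.3). Setting $t=0$ gives

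$$
x_{01}'=x'-w^{-1}w'w^{-1}=\mu_0\mu_1\,w^{-1}v\,x'v\,w^{-1}. \tag{2.6}
$$

On the other hand, (2.1) and (2.3) give

$$
x_{01}-x_i=w^{-1}-u_i^{-1}=\mu_i\,w^{-1}v\,u_i^{-1}=\mu_i\,u_i^{-1}v\,w^{-1},
\qquad
(x_i^\ast)'=\tfrac1{\mu_i}\,u_i\,x'u_i.
$$

Thus the right side of (2.6) equals $\mu_{1-i}\,(x_{01}-x_i)(x_i^\ast)'(x_{01}-x_i)$ for both $i=0$ and $i=1$. This proves the theorem.

By (2.6), the fourth curve is immersed exactly where $x_0\neq x_1$. The distinctness assumed in the next theorem is therefore just what is needed to speak of Darboux transforms of the curves $x_{ij}$.

**Thm 2.3.** *Let $(x,x_i)$, $i=0,1,2$, be Darboux pairs with distinct parameters $\mu_i$ and with $x_0,x_1,x_2$ pointwise distinct. Let $x_{ij}$ be the curves given by Thm 2.2. Then there is one curve that is a $\mu_k$-Darboux transform of $x_{ij}$ whenever $\{i,j,k\}=\{0,1,2\}$.*

Apply Thm 2.2 to the pairs $(x_0,x_{01})$ and $(x_0,x_{02})$. This yields a curve $z$ that is a $\mu_2$-transform of $x_{01}$ and a $\mu_1$-transform of $x_{02}$. It suffices to show that $z$ is unchanged when the indices are permuted.

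Put $c_i:=1/\mu_i$ and work in $A_{x_0}$. For $j=1,2$ we have $cr(x_0,x,x_j,x_{0j})=cr(x,x_0,x_{0j},x_j)=c_0/c_j$, which by (2.4) means $c_jx_{0j}=c_0x+(c_j-c_0)\,x_j$. So $x$ cancels from formula (2.5) for $z$:

$$
(c_1-c_2)\,z=c_1x_{01}-c_2x_{02}=(c_1-c_0)\,x_1-(c_2-c_0)\,x_2.
$$

Therefore

$$
cr(x_0,x_1,z,x_2)=\frac{c_1-c_0}{c_2-c_0}=cr(c_0,c_1,\infty,c_2).
$$

In other words, $z$ is the image of $\infty$ under the projective parametrization of the circle through $x_0,x_1,x_2$ that sends each $c_i$ to $x_i$. This description is symmetric in the indices, as required.

The Calapso transformation and the flat connections are defined in the light cone model, where $S^n$ is the set of null lines in $\mathbb R^{n+1,1}$. Choose null vectors $o,q$ with $(o,q)=-1$. A point $x\in\mathbb R^n=\langle o,q\rangle^\perp$ then has the Euclidean lift $o+x+\frac12(x,x)\,q$. An immersed curve $x=\langle\xi\rangle$ carries the metric connections

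$$
\nabla^t_x:=\frac d{ds}-\frac{2t}m\,\frac{\xi\wedge\xi'}{(\xi',\xi')},
\qquad\text{where}\quad (a\wedge b)\,c=(c,a)\,b-(c,b)\,a.
$$

They are independent of the lift $\xi$, and $\nabla^t_x\xi=\xi'$.

**Lemma 2.4.** *A curve $y=\langle\eta\rangle$ is a $t$-Darboux transform of $x$ if and only if $\nabla^t_x\eta\in\langle\eta\rangle$.*

Both conditions are local and Möbius invariant, so we may use Euclidean lifts. Put $g:=y-x$ and $\kappa:=t/(m\,(x',x'))$. Then $(\eta,\xi)=-\frac12(g,g)$ and $(\eta,\xi')=(g,x')$, so

$$
\nabla^t_x\eta-2\kappa\,(g,x')\,\eta=\eta'+\kappa\,\{(g,g)\,\xi'-2(g,x')(\eta-\xi)\}.
$$

This vector is orthogonal to $q$ and to $\eta$. Hence it lies in $\langle\eta\rangle$ if and only if it vanishes, and this happens if and only if its $\mathbb R^n$-part vanishes. That part is $y'+\kappa\,g\,x'g=y'-t\,g\,(x^\ast)'g$, which proves the lemma.

For distinct points $x,y\in S^n$ and $r\neq0$, let $\Gamma_x^y(r)$ be the orthogonal map that acts by $r$ on $y$, by $1/r$ on $x$, and trivially on $(x\oplus y)^\perp$. Taking $x=\langle q\rangle$ and $y=\langle o\rangle$ shows that it induces the homothety of $A_x$ with centre $y$ and ratio $1/r$. Thus (2.5) reads

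$$
x_{01}=\Gamma_x^{x_0}\big(1-\tfrac{\mu_1}{\mu_0}\big)\,x_1. \tag{2.7}
$$

Letting $x_1$ vary in Thm 2.2 now yields the gauge relation.

**Cor 2.5.** *Let $x$ and $y=\langle\eta\rangle$ be immersed curves with $x(s)\neq y(s)$ for all $s$, let $\mu\neq0$, and put $\Gamma^t:=\Gamma_x^y(1-t/\mu)$. Then $(x,y)$ is a Darboux pair with parameter $\mu$ if and only if*

$$
\nabla^t_y\circ\Gamma^t=\Gamma^t\circ\nabla^t_x\qquad\text{for all }t\neq\mu. \tag{2.8}
$$

Suppose that $(x,y)$ is such a pair. For $t=0$ there is nothing to prove, so let $t\neq0,\mu$. As a difference of metric connections,

$$
B:=(\Gamma^t)^{-1}\circ\nabla_y^t\circ\Gamma^t-\nabla^t_x
$$

is a field of skew endomorphisms. Any null vector outside $x(s_0)$ extends to a $\nabla^t_x$-parallel null section $\zeta$. Near $s_0$, this section spans a curve that forms a Darboux pair with $x$, with parameter $t$. By Thm 2.2 and (2.7), $\langle\Gamma^t\zeta\rangle$ is a $t$-Darboux transform of $y$, so $B\zeta\in\langle\zeta\rangle$. The infinitesimal Möbius transformation $B(s_0)$ therefore vanishes at every point of $S^n\setminus\{x(s_0)\}$, and so $B=0$.

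Conversely, apply (2.8) to $\eta$. Since $\Gamma^t$ is the identity on $\eta^\perp/\langle\eta\rangle$,

$$
\nabla^t_x\eta=(1-\tfrac t\mu)\,(\Gamma^t)^{-1}\eta'=(1-\tfrac t\mu)\,\eta'\mod\eta.
$$

Letting $t\to\mu$ gives $\nabla_x^\mu\eta\in\langle\eta\rangle$, and Lemma 2.4 completes the proof.

## 3. Transformations of semi-discrete isothermic surfaces

Let $G=(V,E)$ be a graph. A *semi-discrete surface* is a family of immersed curves $x_i:I\to S^n$, $i\in V$, with $x_i(s)\neq x_j(s)$ for all $(ij)\in E$ and $s\in I$. The following notions are those of [7, Defs 3.1, 3.4].

**Def 3.1.** *A semi-discrete surface is* isothermic *if, for one polarization $ds^2/m$, each edge $(ij)$ carries a Darboux pair $(x_i,x_j)$. We write $\mu_{ij}=\mu_{ji}$ for its parameter.*

*A* $\tau$-Calapso transformation *of an immersed curve $x$ is a map $T:I\to O(\mathbb R^{n+1,1})$ with $\frac d{ds}\circ T=T\circ\nabla^\tau_x$. The curve $Tx$ is then a* $\tau$-Calapso transform *of $x$.*

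Such a map $T$ exists on all of $I$, since it solves a linear equation with skew coefficient. We first treat a single edge.

**Lemma 3.2.** *Let $(x,y)$ be a Darboux pair with parameter $\mu$.*

*(i) If the pair lies in $\mathbb R^n$ and $x^\ast$ is a Christoffel dual of $x$, then $y^\ast:=x^\ast+\frac1\mu(y-x)^{-1}$ is a Christoffel dual of $y$, and $(x^\ast,y^\ast)$ is a Darboux pair with parameter $\mu$.*

*(ii) If $T$ is a $\tau$-Calapso transformation of $x$ and $\tau\neq\mu$, then $T(\Gamma^\tau)^{-1}$ is one of $y$. The resulting transforms $Tx$ and $T(\Gamma^\tau)^{-1}y=Ty$ form a Darboux pair with parameter $\mu-\tau$.*

For (i), note that $x$ is a dual of $x^\ast$ and that (2.3) gives

$$
(y^\ast)'=\tfrac1\mu\,u\,x'u=(my')^{-1}=\mu\,(y^\ast-x^\ast)\,x'(y^\ast-x^\ast).
$$

The first claim of (ii) follows from (2.8). Further, $(T\xi)'=T\xi'$, so $Tx$ is immersed and $\nabla^t_{Tx}\circ T=T\circ\nabla_x^{\tau+t}$. The second claim follows from Lemma 2.4 on taking $t=\mu-\tau$.

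For a semi-discrete surface, a polarization and non-zero constants $\mu_{ij}=\mu_{ji}$, put

$$
\nabla^t_i:=\nabla^t_{x_i}
\qquad\text{and}\qquad
\Gamma^t_{ij}:=\Gamma^{x_i}_{x_j}\big(1-\tfrac t{\mu_{ij}}\big)=(\Gamma^t_{ji})^{-1}.
$$

We can now prove the main theorem, [7, Thm 3.7], in the explicit form of [7, Thm 3.9].

**Thm 3.3.** *Let $(x_i)$ be a semi-discrete isothermic surface on a cycle-free graph, with one vertex marked in each component. Let $\tau\neq0$ differ from all $\mu_{ij}$. Then any Christoffel duals, $\tau$-Calapso transformations or $\tau$-Darboux transforms of the marked curves extend uniquely to all curves by the following rules, and yield isothermic surfaces.*

*(i) Christoffel, for a surface in $\mathbb R^n$: the rule is $x_j^\ast-x_i^\ast=\frac1{\mu_{ij}}(x_j-x_i)^{-1}$. The surface $(x_i^\ast)$ has parameters $\mu_{ij}$.*

*(ii) Calapso: the rule is $T_j=T_i\,\Gamma^\tau_{ij}$, so that $T$ trivializes $(\Gamma^\tau,\nabla^\tau)$. The surface $(T_ix_i)$ has parameters $\mu_{ij}-\tau$.*

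*(iii) Darboux: the transforms $\hat x_i=\langle\hat\xi_i\rangle$ are spanned by a parallel null section,*

$$
\nabla_i^\tau\hat\xi_i=0\qquad\text{and}\qquad\hat\xi_i=\Gamma^\tau_{ij}\hat\xi_j.
$$

*Away from its singular points $\hat x_i=x_i$, the surface $(\hat x_i)$ is isothermic with parameters $\mu_{ij}$, and $cr(x_i,x_j,\hat x_j,\hat x_i)=\tau/\mu_{ij}$.*

Each rule is unchanged when the edge is reversed, and each vertex is joined to a marked vertex by exactly one path. So each rule propagates the initial data uniquely. Parts (i) and (ii) then follow from Lemma 3.2, one edge at a time.

For (iii), Lemma 2.4 allows us to scale a lift of each initial transform to be parallel. By (2.8) all propagated lifts $\hat\xi_i$ are parallel, so every $\hat x_i$ is a $\tau$-Darboux transform of $x_i$. Where $\hat x_i\neq x_i$, (2.7) shows that the rule $\hat x_j=\Gamma^\tau_{ji}\hat x_i$ says precisely that $\hat x_j$ is the fourth curve of Thm 2.2 for the pairs $(x_i,x_j)$ and $(x_i,\hat x_i)$. Thus $\hat x_j$ is a $\mu_{ij}$-Darboux transform of $\hat x_i$. If also $\hat x_j\neq x_j$, then $\hat x_i\neq x_j$, because $\Gamma^\tau_{ji}$ fixes $x_j$. By Thm 2.2 the four points are then distinct and have the stated cross ratio. This proves the theorem.

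The restriction $\tau\neq\mu_{ij}$ is the one imposed in [7, Thms 2.8, 3.6]. The singular points in (iii) also occur for the parallel sections of [7], where they are left implicit.

It remains to record the characterization [7, Thm 3.8]. Connections over an interval have no curvature, so flatness of the semi-discrete connection $(\Gamma^t,\nabla^t)$, in the sense of [7], means that

$$
\nabla^t_i\circ\Gamma^t_{ij}=\Gamma^t_{ij}\circ\nabla^t_j\qquad\text{for all }(ij)\in E. \tag{3.1}
$$

**Thm 3.4.** *A semi-discrete surface on an arbitrary graph is isothermic if and only if there are a polarization $ds^2/m$ and non-zero constants $\mu_{ij}=\mu_{ji}$ such that the flatness condition (3.1) holds on each edge for all $t\neq\mu_{ij}$.*

This is Cor 2.5, applied to each edge.
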